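\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\mpl}{m_{\rm p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PP}{\mathcal{P}}
\numberwithin{equation}{section}

\title{\bf How much Lorentz invariance survives a Planckian cutoff?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far a cutoff $\Lambda\simeq\mpl$ can be hidden from the one-loop effective action of $\lambda\,\phi^4$ theory by modifying only the propagator. We construct ghost-free propagators, with no modes above $\Lambda$, for which every term of dimension up to twelve is Lorentz invariant. This is optimal. For any smooth isotropic propagator, one Lorentz-violating coefficient of dimension fourteen is the integral of a square, and vanishes only if the propagator is invariant at all scales. Up to dimension six, the cancellation extends to all orders in $\lambda$. For the one-loop elastic amplitude, the violation can be postponed to any finite order in $E/\Lambda$, but no cutoff, smooth or sharp, removes it exactly.
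\end{abstract}

\section{Introduction}

Field theory in flat space is not expected to describe quanta with energies above the Planck mass $\mpl$. In some scenarios, classicalization among them~\cite{dvali}, such quanta are absent, because any attempt to excite one produces a large classical object. A bound on energies and momenta singles out a rest frame, however, and loop integrals run all the way up to that bound. Whether low-energy physics can remain Lorentz invariant is therefore a question about radiative corrections.

Casadio~\cite{casadio} proposed that a non-invariant propagator could compensate for the non-invariant cutoff. He tested the idea on the tadpole of $\lambda\,\phi^4$ theory, fixing one parameter in the propagator so that the result is stationary under changes of the cutoff. He also suggested that, with enough parameters, the same might be done for all observables. The tadpole does not test this suggestion, since no external momentum flows through its loop.

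The earlier results we know of for momentum-dependent corrections concern the limiting velocity, that is, operators of dimension four. Collins, Perez, Sudarsky, Urrutia and Vucetich~\cite{collins} found in a Yukawa model that a spatial cutoff shifts this velocity by an unsuppressed amount, whose sign does not depend on the shape of the cutoff. The shift can nonetheless be absorbed in the kinetic term. Cort\'es and L\'opez-Sarri\'on~\cite{cortes} carried out such a tuning at one loop in a model where only the free Lagrangian is modified, leaving violations of order $E^2/\Lambda^2$. Belenchia, Gambassi and Liberati~\cite{belenchia} found cancellations in the fermion self-energy, and a suppression when two ultraviolet scales are well separated. Higher orders in $E/\Lambda$ can be removed by Symanzik's method~\cite{symanzik}, but this introduces non-invariant vertices. In the other direction, Bros and Epstein~\cite{bros} derived invariant dispersion laws from microcausality and positivity of the energy in all frames. Their argument is not available here, since a momentum cutoff violates microcausality.

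Our purpose is to find out how much the propagator alone can do, with the vertex left untouched. We shall see that it can cancel the whole one-loop violation up to dimension twelve, and that a positive sum rule stops it at dimension fourteen. The sum rule holds however many parameters the propagator contains.

\section{Cutoff propagators}
\label{secProp}

We work with Euclidean momenta $k=(k_0,\bk)$, and write $r=|\bk|$, $k^2=k_0^2+r^2$ and $\int_k=\int\ud^4k/(2\pi)^4$. The interaction is $\lambda\,\phi^4/4!$, and the propagator has a spectral representation
\begin{equation}
C(k)=\int_m^\infty\frac{\ud\rho_{\bk}(\omega)}{k_0^2+\omega^2}\ ,\qquad m>0\ .
\label{spec}
\end{equation}
The $\rho_{\bk}=\rho_{-\bk}$ are real measures whose total variation is bounded uniformly in $\bk$, and $C$ is not the zero function. This form covers arbitrary form factors, dispersion relations and additional states. We call $C$
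\begin{itemize}
\item \emph{cut off at} $\Lambda$, if $\rho$ vanishes whenever $r>\Lambda$ or $\omega>\Lambda$;
\item \emph{ghost-free}, if $\rho\ge0$;
\item \emph{regular}, if it depends only on $k_0$ and $r$, it belongs to $L^4(\mathbb{R}^4)$ together with all its derivatives, and $\partial_rC$ is real analytic in $k_0$, as $C$ itself is.
\end{itemize}
A ghost-free cutoff propagator describes ordinary oscillators, none of them trans-Planckian.\footnote{In Ref.~\cite{casadio} the off-shell energy $E$ is cut off as well. A propagator $\int\ud\rho/(E^2-\omega^2+i0)$ that vanishes on an interval of $E$ vanishes identically, so that prescription is not of the form~\eqref{spec}. We put the bound on the energy $\omega$ of the modes instead.}

The one-loop effective action is
\begin{equation}
\Gamma_1=\frac12\,\mathrm{Tr}\ln(1+C\,V)\ ,\qquad V=\frac{\lambda}{2}\,\phi^2\ .
\end{equation}
In its derivative expansion, a term with $2n$ fields and $d$ derivatives has dimension $2n+d$. Terms with odd $d$ vanish because $C$ is even. The Taylor coefficients are polynomials in the momenta, so Lorentz invariance is equivalent to invariance under Euclidean rotations. It also does not matter whether a term is regarded as a functional of $\phi$ or of $V$. Indeed, if it agrees with its rotated image for all $\phi$, the variational derivative of the difference with respect to $V$ vanishes wherever $V/\lambda>0$. Being a differential polynomial in $V$, it then vanishes identically.

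The coefficient of $V^n$ is a sum of polygons $I_n=\int_k\prod_{j=1}^nC(k+q_j)$, where the differences of consecutive $q_j$ are the momenta carried by $V$. For a polynomial $F$ in $n$ four-vectors $x_j$, define
\begin{equation}
\av{F}=\int_k F(\partial_{k_1},\dots,\partial_{k_n})\,C(k_1)\cdots C(k_n)\Big|_{k_j=k}\ .
\label{mom}
\end{equation}
The Taylor series of $I_n$ is then $\av{\exp\sum_jq_j\cdot x_j}$. Inside the brackets we may permute the $x_j$ and, by partial integration, set $\sum_jx_j=0$. Hence $\av{\cdot}$ is determined by its values on the spaces $\PP_{n,d}$ of symmetric homogeneous polynomials of degree $d$ on the subspace $\sum_jx_j=0$.

We shall prove the following statements.
\begin{enumerate}
\item[\bf A.] \emph{Let $C$ be regular. If the term of $\Gamma_1$ with eight fields and six derivatives is Lorentz invariant, then $C$ is a function of $k^2$ on all of $\mathbb{R}^4$. In particular, this term is never invariant if $C$ is cut off.}

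\item[\bf B.] \emph{For each even $N\ge2$ there are constants $0<\kappa'<\kappa<1$ such that, for all $0<m\le\kappa'\Lambda$, there is a regular ghost-free propagator, cut off at $\Lambda$, with two properties. For $r<\kappa\Lambda$ it equals $1/(k^2+m^2)$ plus an invariant continuum of masses above $\kappa\Lambda$. All terms of $\Gamma_1$ of dimension at most twelve, and all four-field terms with at most $N$ derivatives, are Lorentz invariant.}

\item[\bf C.] \emph{The propagator in {\bf B} can be corrected by a formal power series in $\lambda$ so that all terms of dimension at most six in the full effective action are invariant to all orders.}

\item[\bf D.] \emph{Let $C$ be cut off, and describe at small $r$ a particle with energy $\sqrt{r^2+m^2}$ and unit residue. Then the one-loop forward elastic amplitude is not a function of $s$ alone in any neighbourhood of zero spatial momenta. Isotropy, smoothness and positivity are not assumed.}
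\end{enumerate}

\section{Lorentz symmetry of the radiative corrections}

\subsection{A sum rule at dimension fourteen}

Let $C$ be regular. By H\"older's inequality, $I_4$ is then smooth and the moments~\eqref{mom} with $n=4$ converge. The term of $\Gamma_1$ quartic in $V$ is proportional to the sum $\mathcal{A}$ of the three box diagrams. Let $P_1,\dots,P_4$ be the incoming momenta, and use $Q_j=P_1+P_{j+1}$, $j=1,2,3$, as independent variables.

The box in which $P_1$ and $P_2$ enter at opposite corners has
\begin{equation}
q_{1,2}=\tfrac14\,(Q_1\pm2\,Q_2)\ ,\qquad q_{3,4}=\tfrac14\,(-Q_1\pm2\,Q_3)\ ,
\end{equation}
and the other two follow by cyclic permutations of the $Q_j$. We solve $\sum_jx_j=0$ by
\begin{equation}
x_{1,2}=y_1\pm(y_2+y_3)\ ,\qquad x_{3,4}=-y_1\pm(y_2-y_3)\ .
\label{y}
\end{equation}
Permutations of the $x_j$ act on the $y_j$ by permutations and by pairs of sign changes. The Taylor series of $\mathcal{A}$ becomes
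\begin{equation}
\mathcal{A}=\sum_{\rm cyc}\big\langle\exp\left[Q_1\cdot y_1+Q_2\cdot(y_2+y_3)+Q_3\cdot(y_2-y_3)\right]\big\rangle\ .
\label{A}
\end{equation}

Given three four-vectors $e$, $f$, $g$, introduce the triples of derivatives
\begin{equation}
a_j=e\cdot\partial_{Q_j}\ ,\qquad b_j=f\cdot\partial_{Q_j}\ ,\qquad c_j=g\cdot\partial_{Q_j}\ ,\qquad \nu=a\times b\ ,
\end{equation}
where the vector product refers to the index $j$. Set
\begin{equation}
U_1=\sum_j\nu_j^2\,c_j^2\ ,\qquad U_2=\sum_{i,j}\nu_i^2\,c_j^2\ ,\qquad U_3=\Big(\sum_j\nu_j\,c_j\Big)^2\ .
\end{equation}
We shall compute the sixth-order Taylor coefficient
\begin{equation}
S(e,f,g)=\left(15\,U_1-3\,U_2-5\,U_3\right)\mathcal{A}\,\Big|_{Q=0}\ .
\end{equation}

The $U_i$ are cyclically symmetric, so the three boxes contribute equally. From now on, let $a_j$, $b_j$, $c_j$ stand for $e\cdot y_j$, $f\cdot y_j$, $g\cdot y_j$. Acting on the exponential displayed in Eq.~\eqref{A} then amounts to the substitutions
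\begin{equation}
c\to(c_1,\,c_2+c_3,\,c_2-c_3)\ ,\qquad \nu\to-(2\nu_1,\,\nu_2+\nu_3,\,\nu_2-\nu_3)\ ,
\end{equation}
under which
\begin{align}
U_1&\to4\,\nu_1^2c_1^2+2\,(\nu_2^2+\nu_3^2)(c_2^2+c_3^2)+8\,\nu_2\nu_3c_2c_3\ ,\nonumber\\
U_2&\to(4\nu_1^2+2\nu_2^2+2\nu_3^2)(c_1^2+2c_2^2+2c_3^2)\ ,\\
U_3&\to4\,U_3\ .\nonumber
\end{align}
Inside the brackets, the factor of three can be traded for a sum over cyclic permutations of the $y_j$. The three lines then give $2U_1+2U_2+4U_3$, $14U_2-2U_1$ and $12U_3$, respectively. Therefore
\begin{equation}
S=12\,\av{3\,U_1-U_2}\ .
\label{S1}
\end{equation}

Next, consider the function
\begin{equation}
X=\partial_eC\,\partial_f\partial_gC-\partial_fC\,\partial_e\partial_gC\ ,
\end{equation}
where $\partial_e=e\cdot\partial_k$. When built from lines $1$ and $2$, it is represented in Eq.~\eqref{mom} by
\begin{equation}
\tfrac12\left[(e\cdot x_1)(f\cdot x_2)-(f\cdot x_1)(e\cdot x_2)\right]g\cdot(x_2-x_1)=2\,(\nu_3-\nu_2)(c_2+c_3)\ .
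\end{equation}
When built from lines $3$ and $4$, it is represented by $-2\,(\nu_3+\nu_2)(c_2-c_3)$. Multiplying the two and averaging over cyclic permutations gives
\begin{equation}
\int_kX^2=4\,\av{(\nu_2^2-\nu_3^2)(c_2^2-c_3^2)}=\tfrac43\,\av{3\,U_1-U_2}\ .
\end{equation}
Comparison with Eq.~\eqref{S1} yields the sum rule
\begin{equation}
S(e,f,g)=9\int_k\left(\partial_eC\,\partial_f\partial_gC-\partial_fC\,\partial_e\partial_gC\right)^2\ .
\label{sum}
\end{equation}

We now use isotropy. Denote derivatives with respect to $k_0$ and $r$ by subscripts, and let $\hat k=\bk/r$. For spatial indices,
\begin{equation}
\partial_iC=\hat k_i\,C_r\ ,\qquad \partial_i\partial_jC=\hat k_i\hat k_j\Big(C_{rr}-\frac{C_r}{r}\Big)+\delta_{ij}\,\frac{C_r}{r}\ .
\end{equation}
For the spatial orthonormal triple $(e_1,e_2,e_3)$, this gives $X=0$ at every point. For the tilted orthonormal triple $e=e_1$, $f=(e_0+e_2)/\sqrt2$, $g=(e_0-e_2)/\sqrt2$, it gives $X=\frac12\,\hat k_1(w_1+\hat k_2\,w_2)$, with
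\begin{equation}
w_1=C_r\,C_{00}-C_0\,C_{0r}-\frac{C_r^2}{r}\ ,\qquad
w_2=C_0\Big(C_{rr}-\frac{C_r}{r}\Big)-C_r\,C_{0r}\ .
\end{equation}
The angular averages of $\hat k_1^2$ and $\hat k_1^2\hat k_2^2$ are $1/3$ and $1/15$, so that
\begin{equation}
\Delta\equiv S_{\rm tilted}-S_{\rm spatial}=\frac{3}{20}\int_k\left(5\,w_1^2+w_2^2\right)\ .
\label{Delta}
\end{equation}
The two triples are related by a Euclidean rotation. If the sixth-order part of $\mathcal{A}$ is invariant, then $\Delta=0$, and hence $w_1=0$ for all $k$ with $r>0$.

It remains to solve this equation. Let $\mathcal{L}=k_0\,C_r-r\,C_0$ be the variation of $C$ under a Euclidean boost. Direct differentiation shows that $w_1$ is a Wronskian,
\begin{equation}
C_r\,\partial_0\mathcal{L}-\mathcal{L}\,\partial_0C_r=-r\,w_1\ .
\end{equation}
At fixed $r>0$, the analytic functions $C_r$ and $\mathcal{L}$ of $k_0$ are thus linearly dependent. The first is even and the second is odd, so at least one of them vanishes for all $k_0$.

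Suppose that $\mathcal{L}(\cdot,r)\not\equiv0$ for some $r$. Such values of $r$ form an open set; let $J$ be one of its component intervals. On $J$ we have $C_r=0$, so $C$ is a fixed non-constant function of $k_0$, and $\mathcal{L}=-r\,C_0$. By continuity, a finite right endpoint of $J$ would also have $\mathcal{L}\not\equiv0$, which is impossible. Hence $J$ is unbounded, and this contradicts $C\in L^4$. We conclude that $\mathcal{L}=0$ everywhere, so $C$ is a function of $k^2$.

If such a function vanishes for $r>\Lambda$, it vanishes for $|k_0|>\Lambda$ too, and then everywhere by analyticity in $k_0$. This proves {\bf A}.\footnote{The idea that finitely many terms of a trace expansion can detect radial symmetry appears in inverse spectral theory~\cite{datchev}. There the spectrum is compared with that of a given radial potential, and the isoperimetric inequality is used. Here only the symmetry of one coefficient is assumed.} The argument applies equally to regular propagators that merely fall off at large $r$, such as those of Lifshitz type.

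\subsection{Cancellation up to dimension twelve}
\label{secCancel}

We start from an invariant propagator with a continuum of heavy states,
\begin{equation}
C_*(k)=\frac{1}{k^2+m^2}+\int_1^4\frac{\sigma(\mu)\,\ud\mu}{k^2+\mu}\ ,
\end{equation}
in units where the continuum begins at unit mass. The density $\sigma$ is smooth, positive on $(1,4)$ and zero elsewhere. We shall cut $C_*$ off at a much larger momentum $L$. As in Ref.~\cite{belenchia}, the separation of scales makes the violation small. We then cancel it exactly by deforming the continuum.

The relevant spaces $\PP_{n,d}$ have even $d\ge2$, and
\begin{equation}
n=2,\ d\le\max(8,N)\ ;\qquad n=3,\ d\le6\ ;\qquad n=4,\ d\le4\ ;\qquad n=5,\ d=2\ .
\label{list}
\end{equation}
It suffices to make $\av{\cdot}$ invariant under $O(4)$ on these spaces. For isotropic $C$, it is already invariant under $O(3)$. The only irreducible representations of $O(4)$ that contain an $O(3)$-fixed vector are the symmetric traceless tensors, whose rank $\ell$ we call the spin. Let $F_1,\dots,F_K$ be a basis of the $O(3)$-fixed vectors of spin $\ell>0$ in the spaces~\eqref{list}. We must solve
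\begin{equation}
\Phi_\alpha[C]\equiv\av{F_\alpha}=0\ ,\qquad\alpha=1,\dots,K\ .
\label{Phi}
\end{equation}
The first variation of $\av{F}$ is $\int_kR_F[C]\,\delta C$, where
\begin{equation}
R_F[C](k)=n\,F\Big(-\sum_{j\ge2}\partial_{k_j},\partial_{k_2},\dots,\partial_{k_n}\Big)\,C(k_2)\cdots C(k_n)\Big|_{k_j=k}\ .
\end{equation}
We need the $R_\alpha\equiv R_{F_\alpha}$ to be linearly independent at $C=C_*$. This is the step that fails at dimension fourteen, since the first variation of Eq.~\eqref{Delta} vanishes at every invariant propagator.

\paragraph{Independence of the conditions.}
We first show that no non-trivial combination of the $R_\alpha[C]$ vanishes for \emph{all} smooth invariant $C$. Rescaling $C$ and $k$ separates different $n$ and $d$, so we can treat one space $\PP_{n,d}$ at a time. The polynomials $F$ with $R_F[C]=0$ for all invariant $C$ form an $O(4)$-invariant subspace $\mathcal{K}$. We must show that $\mathcal{K}$ contains no spin $\ell>0$.

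By polarisation and Fourier transformation, each $F\in\mathcal{K}$ satisfies
\begin{equation}
\int F(x_1,\dots,x_n)\,\delta\Big(\sum_jx_j\Big)\prod_{j\ge2}D_j(x_j)\,\ud^4x_j=0
\label{pol}
\end{equation}
for every $x_1$ and all radial Schwartz functions $D_j$. Take $D_j(x)=\exp(-x^2/\epsilon\,t_j)$, with $t_j>0$ and $\sum_{j\ge2}t_j=1$. As $\epsilon\to0$, the normalised integral concentrates at $x_j=-t_j\,x_1$. Since $F$ is a polynomial, it vanishes whenever all the $x_j$ are collinear. In the decomposition under $GL(4)$, this means that $F$ has no component with the one-row Young diagram $(d)$.

For $n=2$, or $d=2$, there is no other component. For $n=3$, use the variables $\psi=x_1+e^{2\pi i/3}x_2+e^{4\pi i/3}x_3$ and $\bar\psi$. A symmetric polynomial is invariant under their exchange, and its degrees in $\psi$ and $\bar\psi$ differ by a multiple of three. For $n=4$ and even $d$, a symmetric polynomial is even in each $y_j$ of Eq.~\eqref{y}, and symmetric in the three. Hence
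\begin{align}
\PP_{3,4}&=\Sym^2(\Sym^2)=(4)+(2,2)\ ,\nonumber\\
\PP_{3,6}&=\Sym^6+\Sym^2(\Sym^3)=2\times(6)+(4,2)\ ,\\
\PP_{4,4}&=\Sym^4+\Sym^2(\Sym^2)=2\times(4)+(2,2)\ .\nonumber
\end{align}
By Littlewood's restriction rule~\cite{fulton}, the positive spins in $(2,2)$ are $\ell=2$, once. Those in $(4,2)$ are $\ell=4$, once, and $\ell=2$, twice.

We represent a tensor of spin $\ell$ by contracting it with $\ell$ copies of a complex null vector $z$. For $n=3$, introduce the symmetric polynomials
\begin{align}
\Omega&=\left[(z\cdot x_1)\,x_2-(z\cdot x_2)\,x_1\right]^2\ ,& W&=x_1^2\,x_2^2-(x_1\cdot x_2)^2\ ,\nonumber\\
p&=\sum_jx_j^2\ ,& p_z&=\sum_j(z\cdot x_j)^2\ .
\end{align}
Both $\Omega$ and $W$ vanish on collinear configurations. The remaining candidates are therefore $\Omega$ for $d=4$, and $\Omega\,p_z$ and $A\,\Omega\,p+B\,W\,p_z$ for $d=6$, with constants $A$ and $B$.

Take $|x_1|=1$ and $x_2=-t\,x_1+y$, with $y\perp x_1$ and $|y|=h$. The lengths $|x_2|$ and $|x_3|$ determine $t$ and $h$. So Eq.~\eqref{pol} says that, for all $t$ and $h$, the average of $F$ over the direction of $y$ is zero. Put $\zeta=z\cdot x_1$ and $\tau=1+t^2+(1-t)^2$. Then $W=h^2$, $p=\tau+2h^2$ and $\Omega=h^2\zeta^2+(z\cdot y)^2$, and the average of $(z\cdot y)^2$ is $-h^2\zeta^2/3$. Denoting averages by a bar, we obtain
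\begin{align}
\overline{\Omega}&=\tfrac23\,h^2\zeta^2\ ,\qquad\quad
\overline{\Omega\,p_z}=\tfrac23\,\tau\,h^2\zeta^4+O(h^4)\ ,\nonumber\\
\overline{A\,\Omega\,p+B\,W\,p_z}&=h^2\zeta^2\left[\left(\tfrac23A+B\right)\tau+\left(\tfrac43A-\tfrac23B\right)h^2\right]\ .
\end{align}
The first two are not zero, and the third vanishes identically only if $A=B=0$.

For $n=d=4$, the only candidate is $\sum_{i<j}[(z\cdot x_i)\,x_j-(z\cdot x_j)\,x_i]^2$. Letting $D_4$ tend to a delta function reduces Eq.~\eqref{pol} to the condition for $3\,\Omega$ with $n=3$, which we have just excluded. Thus $\mathcal{K}$ contains no positive spin.

\paragraph{Choice of the continuum.}
It follows that the vectors $(R_\alpha[C](k))_\alpha$ span $\mathbb{R}^K$ as the invariant function $C$ and the point $k$ vary. Choose $K$ independent ones, at points $k_\beta$. By continuity, we may take the $k_\beta^2$ distinct and non-zero. Each vector depends on finitely many derivatives of $C$ with respect to $k^2$ at its own point. Hence $\det R_\alpha[C](k_\beta)$ is a non-zero polynomial in the collection of these derivatives.

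The corresponding derivatives of the functions $1/(k^2+\mu)$, with $1<\mu<4$, span the space of all such collections. Indeed, a linear form that annihilates them is a rational function of $\mu$ vanishing on an interval, and its poles at the distinct points $-k_\beta^2$ force all its coefficients to vanish. Small changes of $\sigma$, compactly supported in $(1,4)$, therefore sweep out an open set of these data. We fix a positive $\sigma$ for which the determinant is non-zero at $m=0$. The functions $R_\alpha[C_*]$ at $m=0$ are then linearly independent. They are real analytic for $k\ne0$, so they remain independent on the region $r>1$.

Now consider isotropic deformations
\begin{equation}
\delta C(k)=\int\frac{\eta(\omega,r)\,\ud\omega}{k_0^2+\omega^2}\ ,
\end{equation}
with $\eta$ smooth and compactly supported in the open set $\{r>1,\ \omega>0,\ 1<\omega^2-r^2<4\}$. Suppose that a combination $R$ of the $R_\alpha[C_*]$ is orthogonal to all of them. Then, for each $r>1$, the integral $\int\ud k_0\,R/(k_0^2+\omega^2)$ vanishes on an interval of $\omega$. Since $R$ is bounded and even in $k_0$, uniqueness of the Stieltjes transform gives $R=0$ for $r>1$, so the combination is trivial. We can therefore choose $\delta C_1,\dots,\delta C_K$ with
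\begin{equation}
\int_kR_\alpha[C_*]\,\delta C_\beta=\delta_{\alpha\beta}\qquad\text{at }m=0\ .
\label{Jac}
\end{equation}

\paragraph{Inserting the cutoff.}
Let $\chi$ be smooth, with $0\le\chi\le1$, equal to one on $[0,1/2]$ and to zero on $[1,\infty)$. Set
\begin{equation}
C=\chi(r/L)\,\Big(C_*+\sum_\beta u_\beta\,\delta C_\beta\Big)\ ,
\label{Cfinal}
\end{equation}
with $L>2$ so large that $\chi=1$ on the supports of the $\delta C_\beta$. For $m>0$, invariance gives $\Phi_\alpha[C_*]=0$, and $C=C_*$ for $r<1$. Thus $\Phi_\alpha[C]=\Phi_\alpha[C]-\Phi_\alpha[C_*]$ is an integral over $r\ge1$, which extends continuously to $m=0$. It splits as
\begin{equation}
\Phi_\alpha[C]=\Phi^\infty_\alpha(u,m)+\varepsilon_\alpha(m,L)\ .
\end{equation}
The first term is the value without the cutoff. It is a polynomial in $u$, with coefficients continuous in $m$, and vanishes at $u=0$. The second comes from $r\ge L/2$. Uniformly in $m\le1$, it is of order $L^{4-2n-d}$, which is at most $L^{-2}$.

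By Eq.~\eqref{Jac}, the Jacobian of $\Phi^\infty$ at $u=0$ has a uniformly bounded inverse for $m\le m_0$, for some $0<m_0<1$. The inverse function theorem then provides one value of $L$ for which Eqs.~\eqref{Phi} have a solution $u=O(L^{-2})$, with invertible Jacobian, for all $0<m\le m_0$.

The undeformed spectral density $2\,\omega\,\sigma(\omega^2-r^2)$ has a positive lower bound on the compact supports of the deformations. Taking $L$ large enough thus keeps $C$ ghost-free. It is also regular, and is cut off at $\Lambda=\sqrt{L^2+4}$. This proves {\bf B}, with $\kappa=1/\sqrt{L^2+4}$ and $\kappa'=m_0\,\kappa$. Neither constant depends on $m/\Lambda$.

\subsection{Higher loops}

Isotropy leaves four Lorentz-violating coefficients of dimension at most six. Three of them multiply $r^2$, $r^2k^2$ and $r^4$ when the two-point vertex function is expanded in $r^2$ and $k^2$. The fourth multiplies $\sum_jp_{j0}^2$ in the four-point vertex function, where the $p_j$ are the external momenta. This last coefficient starts at order $\lambda^2$, where it is a non-zero multiple of the condition $\Phi_1$ belonging to $\PP_{2,2}$.

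In Eq.~\eqref{Cfinal}, replace the light pole by
\begin{equation}
\frac{1+\delta_3\,r^2\,\chi(r)}{k^2+m^2+(\delta_1\,r^2+\delta_2\,r^4)\,\chi(r)}\ .
\end{equation}
Also shift $u$ by an amount $\delta_4$, along a direction in which $\Phi_1$ has a non-zero derivative. Such a direction exists because the Jacobian is invertible. To first order, the inverse propagator near $k=0$ changes by
\begin{equation}
\frac{\delta_1\,r^2+\delta_2\,r^4-\delta_3\,r^2\,(k^2+m^2)}{\left[(k^2+m^2)\,C_*(k)\right]^2}\ .
\end{equation}
The denominator is a function of $k^2$, and is non-zero at the origin. The map from $(\delta_1-m^2\delta_3,\ \delta_2,\ \delta_3)$ to the three two-point coefficients is therefore triangular and invertible. At tree level, these coefficients do not depend on $\delta_4$.

Divide the four-point condition by $\lambda^2$. We then have four equations for the four $\delta_i$, each a power series in $\lambda$. The coefficients of these series are finite and smooth in the $\delta_i$, because spatial momenta are bounded and every line decays exponentially in Euclidean time. At $\lambda=0$, the equations are solved by $\delta_i=0$, and their Jacobian is block triangular and invertible. They can thus be solved recursively to all orders in $\lambda$, which proves {\bf C}.

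The order-$\lambda$ self-energy is a constant, so $\delta_1,\delta_2,\delta_3=O(\lambda^2)$, while $\delta_4=O(\lambda)$. These corrections leave the one-loop cancellations of Section~\ref{secCancel} intact. Conversely, no correction of this kind can cancel Eq.~\eqref{Delta}, which enters the eight-point vertex function at its lowest order, $\lambda^4$.

\subsection{Elastic scattering}

We now put the external particles on shell, use real energies and the signature $(+,-,-,-)$, and remove the tadpole by normal ordering. The one-loop elastic amplitude is
\begin{equation}
\mathcal{M}=-\lambda+\frac{\lambda^2}{2}\left[\mathcal{B}(p_1+p_2)+\mathcal{B}(p_1-p_3)+\mathcal{B}(p_1-p_4)\right]\ ,
\end{equation}
where the bubble, obtained by integrating $I_2$ over $k_0$, is
\begin{equation}
\mathcal{B}(E,\bq)=\int\frac{\ud^3\bk}{(2\pi)^3}\int\frac{\ud\rho_{\bk}(\omega)\,\ud\rho_{\bk+\bq}(\omega')\,(\omega+\omega')}{2\,\omega\,\omega'\left[(\omega+\omega')^2-E^2-i0\right]}\ .
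\label{B}
\end{equation}

Take first the propagator~\eqref{Cfinal}, and compare its bubble with that of $C_*$, both subtracted at zero momentum. For $|E|,|\bq|<\kappa\Lambda/4$, the difference involves only lines with spatial momenta above $3\kappa\Lambda/4$. It is therefore smooth in $(E,\bq)$, with bounds uniform in $m$. By {\bf B}, its Taylor polynomial of degree $N$ is invariant, and odd orders vanish. Hence $\mathcal{M}$ equals a Lorentz-invariant function up to terms of order $\lambda^2(E/\Lambda)^{N+2}$, where $E$ now bounds the external energies. The estimate is uniform in $m$, and $N$ can be chosen at will.

To prove {\bf D}, let $C$ be any propagator satisfying its hypotheses. Suppose that the forward amplitude ($p_3=p_1$) is finite and depends only on $s$ for all sufficiently small spatial momenta. Write $p_{1,2}=(P\pm q)/2$. The mass-shell conditions become $P\cdot q=0$ and $P^2+q^2=4m^2$, and the forward amplitude depends on the momenta through $\mathcal{B}(P)+\mathcal{B}(q)$. Comparing two configurations with the same $P$, we find
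\begin{equation}
\mathcal{B}(q)=\mathcal{B}(q')\qquad\text{if}\quad q^2=q'^2\ ,\quad P\cdot q=P\cdot q'=0\ .
\end{equation}

With $P$ at rest, this shows that $\mathcal{B}(0,\bq)=\beta(\bq^2)$ for some function $\beta$ and small $\bq$. Next let $q=(E,\bq)$, with $|E|<v\,|\bq|$ and $v$ small. Give $P$ the velocity $E\,\bq/\bq^2$, and choose $q'=(0,\bq')$ with $\bq'\perp\bq$ and $\bq'^2=\bq^2-E^2$. Then
\begin{equation}
\mathcal{B}(E,\bq)=\beta(\bq^2-E^2)\ ,\qquad 0<|\bq|<\epsilon\ ,\quad|E|<v\,|\bq|\ ,
\label{Binv}
\end{equation}
for some $\epsilon\le m$.

By Eq.~\eqref{B}, $\mathcal{B}$ is analytic in $E^2$ for $|E^2|<4m^2$. For each $\bq$ in Eq.~\eqref{Binv}, it is thus an analytic function of $x=\bq^2-E^2$ on the disc $|x|<3m^2$. This function agrees with $\beta$ on the interval $(1-v^2)\,\bq^2<x\le\bq^2$. The intervals overlap for nearby values of $|\bq|$, so all these analytic functions coincide. It follows that $\beta$ extends analytically through $x=0$.

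On the other hand, $C$ is square integrable. If $D$ is its Fourier transform, the bubble along a spatial axis is
\begin{equation}
\mathcal{B}(0,q_1e_1)=\int\ud^4x\,|D(x)|^2\,e^{iq_1x_1}\ .
\end{equation}
This is the Fourier transform of a finite positive measure, and we have just shown that it is analytic at $q_1=0$. Such a function is analytic in a strip around the entire real axis~\cite{lukacs}. Because of the cutoff, it vanishes for $|q_1|>2\Lambda$, and so it vanishes identically. Then $\int_kC^2=0$, which is a contradiction. This proves {\bf D}.

\subsection{Fluctuating cutoff}

Reference~\cite{casadio} also considers averaging the result over a distribution of cutoffs. This cannot cancel the violation at dimension fourteen. Take an ensemble of regular propagators with a common rest frame, for which the averaged Taylor coefficients exist. Since $\Delta$ is linear in $\mathcal{A}$, invariance of the averaged box requires the mean of $\Delta$ to vanish. But $\Delta\ge0$ for every member, by Eq.~\eqref{Delta}. Almost every member must then be a function of $k^2$, and hence have no cutoff.

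\section{Final remarks}

The compensation between cutoff and propagator proposed in Ref.~\cite{casadio} works well beyond the tadpole. With a positive spectral function and the ordinary quartic vertex, it removes all one-loop Lorentz violation up to dimension twelve, and all violation up to dimension six at every loop order. It cannot be completed, however. Isotropy makes the integrand of Eq.~\eqref{sum} vanish for spatial directions. Lorentz invariance of one low-energy coefficient would make it vanish for tilted directions too, and this forces the propagator to be invariant at every momentum. The unavoidable term is tiny, since $\Delta$ scales as $\Lambda^{-10}$, so the obstruction is one of principle.

Several limitations should be kept in mind. The cancellations are fine tunings, and do not answer the naturalness objection of Ref.~\cite{collins}. They use heavy states at a fixed fraction $\kappa$ of the cutoff, and we have not estimated $\kappa$. Statement {\bf A} concerns correlation functions: $\mathcal{A}$ is proportional to the free connected four-point function of $\phi^2$, and so describes the response of the vacuum to a slowly varying mass. We have not shown that dimension fourteen is also the threshold for the $S$-matrix, where our negative result is {\bf D}. Nor have we decided whether the all-orders cancellation extends to dimensions eight, ten and twelve.

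Finally, our negative results assume the spectral form~\eqref{spec}, with the same propagator on every line. They do not cover covariant cutoffs on $k^2$~\cite{kempf}, which keep modes of arbitrarily high energy, or propagators that depend on the other momenta in the diagram, a possibility also raised in Ref.~\cite{casadio}. Fermions and gauge fields would need a separate analysis. Within the scalar theory, exact low-energy Lorentz invariance without trans-Planckian modes requires either a change of the interaction or giving up the spectral representation.

\end{document}
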